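# Whitehead's problem: one Cohen real, and the exact role of uniformization

Claude

*Autonomous unpublished manuscript*

**Abstract.** After adding a single Cohen real to any model of ZFC, every Whitehead group of cardinality at most the continuum is free. The bound is optimal, and the theorem extends to modules over countable rings. In the other direction, we prove that ladder system uniformization is equivalent to the statement that every Shelah group of cardinality $\aleph_1$ is Whitehead. This answers a question of Poór and Shelah and completes the solution of Problem B3 of Eklof and Mekler. We also prove the conjecture of Bergfalk, Lambie-Hanson and Šaroch relating forcing to condensed Ext.

## 1. Introduction

Groups are abelian, and $\mathfrak c=2^{\aleph_0}$. A group $A$ is *Whitehead* if $\operatorname{Ext}^1(A,\mathbb Z)=0$. Stein proved that countable Whitehead groups are free. Shelah proved that all Whitehead groups are free if $V=L$, and that nonfree ones exist under $\mathrm{MA}_{\aleph_1}$ [Sh74, Sh75]. Clausen and Scholze proved in ZFC that $A$ is free if the condensed group $\underline{\operatorname{Ext}}^1(\underline A,\underline{\mathbb Z})$ vanishes. Bergfalk, Lambie-Hanson and Šaroch [BLŠ] connected this theorem with forcing.

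### Making Whitehead groups free

Mekler and Shelah [MS] showed that after adding $\kappa$ Cohen reals, all Whitehead groups of size less than $\kappa$ are free. By [BLŠ, Theorem 1.3], adding $\kappa$ Cohen reals makes every nonfree ground-model group of size $\kappa$ non-Whitehead. Unger and Wei [UW] recently gave another proof. These arguments use at least as many Cohen reals as the group has elements. We show that one suffices up to the continuum, even for groups that first appear in the extension.

Given a countable ring $R$ and a countable left $R$-module $N$, let $\mathcal C_N$ be the class of countable modules $L$ of projective dimension at most $1$ with $\operatorname{Ext}^1_R(L,N)=0$. A module is *$\mathcal C_N$-filtered* if it is the union of a continuous well-ordered chain of submodules, starting at $0$, with successive quotients in $\mathcal C_N$.

**Theorem A.** *Let $c$ be a Cohen real over any model $V$ of ZFC. The following hold in $V[c]$.*

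1. *Every Whitehead group of cardinality at most $\mathfrak c$ is free.*
2. *Let $R$ and $N$ be countable, and let $M$ be an $R$-module of cardinality at most $\mathfrak c$ and projective dimension at most $1$. If $\operatorname{Ext}^1_R(M,N)=0$, then $M$ is $\mathcal C_N$-filtered.*

I know of no earlier result of this kind even for groups of size $\aleph_1$. It follows that in $V[c]$ classical and condensed Ext vanish together, for groups of size at most $\mathfrak c$ and countable coefficients. It also follows that adding one Cohen real to the usual model of $\mathrm{MA}+\neg\mathrm{CH}$ over $L$ makes *all* Whitehead groups free. See Corollary 4.1.

### Making nonfree groups Whitehead

Let $S$ be a set of ordinals of cofinality $\omega$. A *ladder system* on $S$ assigns to each $\delta\in S$ a strictly increasing cofinal map $\eta_\delta:\omega\to\delta$. It has *$\kappa$-uniformization* if for every $d:S\times\omega\to\kappa$ there is a function $g$ such that, for each $\delta$, we have $g(\eta_\delta(n))=d(\delta,n)$ for all but finitely many $n$.

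A group is *$\aleph_1$-free* if its countable subgroups are free. An $\aleph_1$-free group $A$ is a *Shelah group* if every countable $H\le A$ lies in a countable $H'\le A$ such that $F/H$ is free for all countable $F\le A$ with $F\cap H'=H$. This includes the *strongly $\aleph_1$-free* groups, for which $H'$ can be chosen with $A/H'$ being $\aleph_1$-free. Under $\mathrm{MA}+\neg\mathrm{CH}$, the Whitehead groups of size $\aleph_1$ are exactly the Shelah groups (Shelah; see [EM, EMS]).

Problem B3 of [EM] asks whether uniformization alone makes every strongly $\aleph_1$-free group, or every Shelah group, of size $\aleph_1$ Whitehead. Poór and Shelah [PS] proved the strongly $\aleph_1$-free case and left the general case as an open problem. By [BLŠ, Theorem 10.3], $\mathrm{MA}_{\aleph_1}$ makes strongly $\aleph_1$-free groups of size $\aleph_1$ Whitehead in the light condensed sense.

**Theorem B.** *The following are equivalent in ZFC.*

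- (a) *Every ladder system on the countable limit ordinals has $\aleph_0$-uniformization.*
- (b) *Every Shelah group $A$ of size $\aleph_1$ satisfies $\operatorname{Ext}^1(A,\mathbb Z^{(\omega)})=0$.*
- (c) *Every such $A$ satisfies $\underline{\operatorname{Ext}}^1(\underline A,\underline{\mathbb Z})=0$ in light condensed groups.*
- (d) *Every such $A$ is Whitehead.*

The proof does not use the results of [PS].

### Forcing and condensed Ext

For a complete Boolean algebra $\mathbb B$, write $S(\mathbb B)$ for its Stone space. Part (1) below proves [BLŠ, Conjecture 13.1], by a short argument.

**Theorem C.**

1. *If $\underline{\operatorname{Ext}}^1(\underline A,\underline{\mathbb Z})(S(\mathbb B))=0$, then $\mathbb B$ forces that $A$ is Whitehead.*
2. *If ZFC is consistent, there is a model $V$ such that $V[c]$ contains a nonfree Whitehead group of size $\mathfrak c^+$. Thus the bound in Theorem A is optimal.*

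## 2. A combinatorial property of one Cohen real

We take Cohen forcing to consist of the nonempty open intervals with rational endpoints, so $c\in\mathbb R$. There are only countably many conditions, but every condition contains $\mathfrak c$ points at which a name can jump. Names that jump at different points cannot cancel. The next lemma exploits this.

**Lemma 2.1.** *The following holds in $V[c]$. Let $Q$ be a countable group, and let $Z$ and $X$ be sets of size at most $\mathfrak c$. For $\zeta\in Z$ and $i<\omega$, suppose we are given*

- *a finite set $s_{\zeta,i}\subseteq X$;*
- *a finitely supported sequence $a_{\zeta,i}\in Q^{(\omega)}$ with $a_{\zeta,i}(i)\ne0$;*
- *a countable set $P_\zeta\subseteq Q^\omega$.*

*Then there is $\varepsilon:Z\times\omega\to\{0,1\}$ with the following property. For any $f:X\to Q$, put*
$$e^f_\zeta(i)=\sum_j\varepsilon(\zeta,j)a_{\zeta,i}(j)-\sum_{x\in s_{\zeta,i}}f(x),\qquad Z_f=\{\zeta:e^f_\zeta\in P_\zeta\}.$$
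*There is a countable-to-one function $h$ on $Z_f$ with $h(\zeta)\in\bigcup_i s_{\zeta,i}$.*

*Proof.* Let $\kappa=\mathfrak c^V=\mathfrak c^{V[c]}$. Enlarging the data, assume that $Z=X=\kappa$, that $Q$ has underlying set $\omega$ and neutral element $0$, and that $P_\zeta=\{p_{\zeta,m}:m<\omega\}$. Work in $V$, with names which every condition forces to be as described.

*Defining $\varepsilon$.* Let $(I_i,m_i)_{i<\omega}$ list all pairs consisting of a condition and a natural number. For each $(\zeta,i)$ choose a condition $J_{\zeta,i}\subseteq I_i$ deciding
$$\dot s_{\zeta,i},\qquad \dot a_{\zeta,i},\qquad \dot p_{\zeta,m_i}(i),\qquad\text{the order of }\dot a_{\zeta,i}(i).$$
Call the decided values $s^*_{\zeta,i}$, $a^*_{\zeta,i}$, $p^*_{\zeta,i}$ and $o_{\zeta,i}\in\{2,3,\dots,\infty\}$.

A *term* is a formal integer combination of symbols $[q]$, for $q<\omega$. Each term has a value in $\dot Q$. For a term $u$, let $O_u$ be the union of the conditions that decide whether this value is $0$. Each $O_u$ is dense and open, so $O=\bigcap_uO_u$ meets every interval in $\kappa$ points. By a recursion of length $\kappa$, choose pairwise distinct reals
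$$\rho_{\zeta,i}\in J_{\zeta,i}\cap O.$$
Set $\varepsilon(\zeta,i)=1$ exactly when $\rho_{\zeta,i}<c$.

*Finding $h$.* Given a name $\dot f$, let
$$D=\{(\zeta,i): I_i\Vdash \dot e^{f}_\zeta=\dot p_{\zeta,m_i}\}.$$
Partition $D$ into countably many classes according to the triple $(i,J_{\zeta,i},o_{\zeta,i})$.

We claim that within each class, the indexed family of characteristic functions of the sets $s^*_{\zeta,i}$ is linearly independent over $\mathbb Q$. Suppose this fails in the class with triple $(i,J,o)$. Then there is a finite relation
$$\sum_\zeta\sigma_\zeta\,1_{s^*_{\zeta,i}}=0$$
whose integer coefficients have greatest common divisor $1$. For $r\in\mathbb R$ define the term
$$u(r)=\sum_\zeta\sigma_\zeta\Big(\sum_{j:\ \rho_{\zeta,j}<r}[a^*_{\zeta,i}(j)]-[p^*_{\zeta,i}]\Big),$$
where $j$ ranges over the finite support of $a^*_{\zeta,i}$. By the definition of $D$, the condition $J$ forces the expression in parentheses to have value $\sum_{x\in s^*_{\zeta,i}}\dot f(x)$. Hence $J$ forces that $u(\dot c)$ has value $0$.

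Choose $\xi$ with $\sigma_\xi$ not divisible by $o$, or nonzero if $o=\infty$. Then
$$J\Vdash\sigma_\xi\, a^*_{\xi,i}(i)\ne0.\tag{2.1}$$
The function $u$ is a step function with finitely many jumps. Let $u^-$ and $u^+$ be its values immediately to the left and right of $\rho=\rho_{\xi,i}$. Since the jump points are distinct,
$$u^+-u^-=\sigma_\xi[a^*_{\xi,i}(i)].$$
As $\rho\in J\cap O$, some condition $J'\subseteq J$ containing $\rho$ decides whether each of $u^-$ and $u^+$ has value $0$. A small subinterval of $J'$ to the left of $\rho$ forces $u(\dot c)=u^-$. So $J'$ forces that $u^-$ has value $0$. Using the right side, it forces the same for $u^+$. This contradicts (2.1) and proves the claim.

By the claim, any $n$ of the sets indexed by one class have at least $n$ elements in their union. Hall's theorem for families of finite sets gives an injective choice function on each class. Together these form a countable-to-one function $H$ on $D$ with $H(\zeta,i)\in s^*_{\zeta,i}$.

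Return to $V[c]$, and let $\zeta\in Z_f$. Some condition $I\ni c$ forces $\dot e^f_\zeta=\dot p_{\zeta,m}$ for some $m$. The set
$$\{J_{\zeta,i}:I_i\subseteq I,\ m_i=m\}$$
belongs to $V$ and is dense below $I$. So there is $i$ with $(\zeta,i)\in D$ and $c\in J_{\zeta,i}$. For this $i$ we have $s_{\zeta,i}=s^*_{\zeta,i}$. Put $h(\zeta)=H(\zeta,i)$. ∎

For example, in $V[c]$ no ladder system on a stationary subset of $\omega_1$ has $2$-uniformization. Take $Q=\mathbb Z/2$ and $s_{\delta,i}=\{\eta_\delta(i)\}$. Let $a_{\delta,i}$ be the $i$th unit vector, and let $P_\delta$ consist of the eventually zero sequences. A uniformization of $\varepsilon$ would give a countable-to-one regressive function, contrary to Fodor's lemma.

## 3. Obstructions to a filtration

This section is in ZFC. Fix a countable ring $R$ and a countable module $N$. "Filtered" means $\mathcal C_N$-filtered. We use Shelah's singular compactness theorem in the following form ([EM, IV.3.7], [GT, Theorem 7.29]).

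> Let $M$ have singular cardinality $\lambda$. Suppose that for each uncountable regular $\kappa<\lambda$ there is a family of filtered submodules of size less than $\kappa$ which is cofinal in $[M]^{<\kappa}$ and closed under unions of chains of length less than $\kappa$. Then $M$ is filtered.

A *presentation* is a pair $(X,T)$, where $T$ is a linearly independent subset of $F=R^{(X)}$. It presents $M=F/\langle T\rangle$. By Eilenberg's trick, every module $M$ of projective dimension at most $1$ has a presentation with $|X|\le|M|+\aleph_0$.

Identify $N^X$ with $\operatorname{Hom}_R(F,N)$, and define
$$\Phi:N^X\to N^T,\qquad\Phi(\psi)=(\psi(t))_{t\in T}.$$
Its cokernel is $\operatorname{Ext}^1_R(M,N)$. Powers of $N$ carry the product of the discrete topologies.

Call the presentation *dense* if $\Phi$ has dense image. Put $N^*=\operatorname{Hom}_{\mathbb Z}(N,\mathbb Q/\mathbb Z)$. Density says that no nonzero character depending on finitely many coordinates vanishes on the image. Equivalently, $N^*\otimes_R\langle T\rangle\to N^*\otimes_RF$ is injective. So the presentation is dense exactly when $\operatorname{Tor}^R_1(N^*,M)=0$.

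For $X'\subseteq X$ and $T'\subseteq T$, let $\Phi':N^{X'}\to N^{T'}$ be the map that extends by zero, applies $\Phi$, and restricts to $T'$. Call $(X',T')$ a *block* if both sets are countable and $\Phi'$ has dense image but is not surjective. Its *boundary* is $\operatorname{supp}(T')\setminus X'$, where $\operatorname{supp}(T')$ is the set of elements of $X$ occurring in members of $T'$.

The next lemma is a variant of Shelah's analysis of nonfree groups by $\lambda$-systems; compare [ES].

**Lemma 3.1.** *Suppose $(X,T)$ is a dense presentation of a module $M$ which is not filtered. Then there are blocks $(X_\zeta,T_\zeta)_{\zeta\in Z}$, with boundaries $B_\zeta$, such that the $T_\zeta$ are pairwise disjoint and no countable-to-one function $h$ on $Z$ satisfies $h(\zeta)\in B_\zeta$ for all $\zeta$.*

*Proof.* We induct on $\lambda=|X|$. If $X$ is countable, then $M\notin\mathcal C_N$. So $(X,T)$ is itself a block with empty boundary, and this one block suffices.

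Let $\lambda$ be uncountable. Fix a large structure $(H_\theta,\in,<)$ with a well-ordering and with constants for $R$, $X$ and $T$. Call $Y$ *good* if $Y=X\cap\mathcal N$ for an elementary submodel $\mathcal N$. By elementarity, $T_Y=T\cap R^{(Y)}$ is then a basis of $\langle T\rangle\cap R^{(Y)}$, and $(Y,T_Y)$ presents the pure submodule $M_Y=M\cap\mathcal N$. This presentation is dense. Its blocks are blocks of $(X,T)$ with the same boundaries.

If $Y\subseteq Y'$ are good, deleting the $Y$-coordinates from the members of $T_{Y'}\setminus T_Y$ gives a presentation of $M_{Y'}/M_Y$ on $Y'\setminus Y$. It is dense, because in the exact sequence
$$0=\operatorname{Tor}_1(N^*,M_{Y'})\to\operatorname{Tor}_1(N^*,M_{Y'}/M_Y)\to N^*\otimes M_Y\to N^*\otimes M_{Y'}$$
the last map is injective by purity. A block of this quotient presentation gives a block of $(X,T)$, whose boundary gains only elements of $Y$.

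If some $M_Y$ with $Y$ good and $|Y|<\lambda$ is not filtered, the induction hypothesis finishes the proof. So assume that all these modules are filtered. Then $|M|=\lambda$.

The modules $M\cap\mathcal N$ are exactly the subsets of $M$ that equal the trace on $M$ of their own Skolem hull. They are therefore closed under unions of chains. Singular compactness now shows that $\lambda$ is regular.

Write $X$ as the union of a continuous chain of good sets $Y_\alpha$, for $\alpha<\lambda$, each of size less than $\lambda$. Let $E$ be the set of $\alpha$ for which some $\beta(\alpha)>\alpha$ makes $M_{Y_{\beta(\alpha)}}/M_{Y_\alpha}$ not filtered. Then $E$ is stationary. Otherwise we could concatenate filtrations along a club disjoint from $E$ to filter $M$. Intersecting with a club, assume that $E$ consists of limit ordinals and that $\beta(\alpha)<\alpha'$ whenever $\alpha<\alpha'$ are in $E$.

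For $\alpha\in E$, apply the induction hypothesis to the quotient presentation of $M_{Y_{\beta(\alpha)}}/M_{Y_\alpha}$. This gives a family of blocks indexed by a set $Z_\alpha$. Regard them as blocks of $(X,T)$, and let $Z$ be the disjoint union of the $Z_\alpha$. The sets $T_\zeta$ are pairwise disjoint.

Suppose $h$ is a countable-to-one choice function for their boundaries. By the choice of $Z_\alpha$, some $\zeta_\alpha\in Z_\alpha$ has $h(\zeta_\alpha)\in Y_\alpha$. By Fodor's lemma, a single $Y_\gamma$ contains $h(\zeta_\alpha)$ for $\lambda$ many $\alpha$. This is impossible, since $|Y_\gamma|\cdot\aleph_0<\lambda$. ∎

Write $n1_t$ for the function with value $n$ at $t$ and $0$ elsewhere.

**Lemma 3.2.** *Let $(X',T')$ be a block. For finite $Y\subseteq X'$, put $U_Y=\{\psi\in N^{X'}:\psi|Y=0\}$. There are a finite $Y$, distinct $t_i\in T'$, and $n_i\in N$, for $i<\omega$, such that $n_i1_{t_i}\notin\overline{\Phi'(U_Y)}$.*

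*Proof.* Otherwise each closed subgroup $\overline{\Phi'(U_Y)}$ contains $N1_t$ for all but finitely many $t$, and so is open. Exhaust $X'$ by finite sets $\emptyset=Y_0\subseteq Y_1\subseteq\cdots$, and put $W_k=\overline{\Phi'(U_{Y_k})}$. Then
$$W_0=N^{T'},\qquad W_k=\Phi'(U_{Y_k})+W_{k+1}.$$
Given $\varphi\in N^{T'}$, choose successively $\psi_k\in U_{Y_k}$ with $\varphi-\sum_{j\le k}\Phi'(\psi_j)\in W_{k+1}$. The series $\sum_k\psi_k$ converges. Each coordinate $t$ vanishes on $W_k$ for large $k$, so $\Phi'(\sum_k\psi_k)=\varphi$. Thus $\Phi'$ is surjective, a contradiction. ∎

## 4. Proof of Theorem A

Part (1) follows from part (2) with $R=N=\mathbb Z$. By Stein's theorem the members of $\mathcal C_{\mathbb Z}$ are free, and a group filtered by free groups is free.

For part (2), work in $V[c]$. Take a presentation $(X,T)$ of $M$ with $|X|\le\mathfrak c$. By hypothesis $\Phi$ is surjective. Suppose that $M$ is not filtered, and take blocks $(X_\zeta,T_\zeta)_{\zeta\in Z}$ as in Lemma 3.1. The $T_\zeta$ are nonempty and disjoint, so $|Z|\le\mathfrak c$.

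For each $\zeta$, Lemma 3.2 gives $Y_\zeta$, $t_{\zeta,i}$ and $n_{\zeta,i}$. For each $i$, choose a finite $T_{\zeta,i}\subseteq T_\zeta$ such that the restriction of $n_{\zeta,i}1_{t_{\zeta,i}}$ to $T_{\zeta,i}$ lies outside the subgroup
$$L_{\zeta,i}=\{\Phi(\psi)|T_{\zeta,i}:\psi\text{ is supported on }X_\zeta\setminus Y_\zeta\}.$$

After numbering $T_{\zeta,i}$, the quotient $N^{T_{\zeta,i}}/L_{\zeta,i}$ has the form $N^k/\mathbf aN^l$ for a finite matrix $\mathbf a$ over $R$. Let $Q$ be the direct sum of the groups $N^k/\mathbf aN^l$ over all finite matrices $\mathbf a$. It is countable. Restriction followed by the quotient map gives homomorphisms $\pi_{\zeta,i}:N^T\to Q$.

For $x\in X$, define $\beta_{\zeta,i,x}:N\to Q$ by $\beta_{\zeta,i,x}(n)=\pi_{\zeta,i}\Phi(n1_x)$. This map is determined by $\mathbf a$ and one column vector over $R$. Hence all these maps belong to one countable set $\mathcal H$. The map is zero if $x\in X_\zeta\setminus Y_\zeta$ or $x\notin\operatorname{supp}(T_{\zeta,i})$. Therefore, for every $\psi\in N^X$,
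$$\pi_{\zeta,i}\Phi(\psi)=\sum_{x\in Y_\zeta}\beta_{\zeta,i,x}(\psi(x))+\sum_{x\in B_\zeta\cap\operatorname{supp}(T_{\zeta,i})}\beta_{\zeta,i,x}(\psi(x)).\tag{4.1}$$

Apply Lemma 2.1, with $X\times\mathcal H$ in place of $X$, to
$$\begin{aligned}
s_{\zeta,i}&=\{(x,\beta_{\zeta,i,x}):x\in B_\zeta\cap\operatorname{supp}(T_{\zeta,i})\},\\
a_{\zeta,i}(j)&=\pi_{\zeta,i}(n_{\zeta,j}1_{t_{\zeta,j}}),\\
P_\zeta&=\Big\{\Big(\sum_{x\in Y_\zeta}\beta_{\zeta,i,x}(v(x))\Big)_{i<\omega}:v\in N^{Y_\zeta}\Big\}.
\end{aligned}$$
Let $\varepsilon$ be the resulting function. Define $\varphi\in N^T$ by $\varphi(t_{\zeta,j})=\varepsilon(\zeta,j)n_{\zeta,j}$, and $\varphi=0$ elsewhere. Choose $\psi$ with $\Phi(\psi)=\varphi$, and put $f(x,\beta)=\beta(\psi(x))$.

By (4.1), $Z_f=Z$. Compose the function given by Lemma 2.1 with the projection $X\times\mathcal H\to X$. The result is a countable-to-one choice function for the $B_\zeta$, contradicting Lemma 3.1. ∎

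**Corollary 4.1.** *The following hold in $V[c]$.*

1. *If $A$ and $N$ are groups with $|A|\le\mathfrak c$ and $N$ countable, then $\operatorname{Ext}^1(A,N)=0$ if and only if $\underline{\operatorname{Ext}}^1(\underline A,\underline N)=0$.*
2. *If $R$ is countable, $|M|\le\mathfrak c$, and $M$ has finite projective dimension $n\ge1$, then $\operatorname{Ext}^n_R(M,R)\ne0$.*
3. *If $V$ is an extension of $L$ by a ccc poset of size at most $\mathfrak c^V$, then every Whitehead group is free.*

*Proof.* For a countable presentation of a member of $\mathcal C_N$, the map $\Phi$ is a continuous surjective homomorphism of Polish groups. It is therefore open, and it has a continuous section by Michael's zero-dimensional selection theorem. So $\operatorname{Ext}^1_R(-,C(S,N))$ vanishes on $\mathcal C_N$ for every profinite $S$. By Eklof's lemma it vanishes on all filtered modules.

(1) As in [BLŠ, §3], $\underline{\operatorname{Ext}}^1(\underline A,\underline N)$ is the cokernel of $\underline{N^X}\to\underline{N^T}$. Its value at an extremally disconnected $S$ is thus $\operatorname{Ext}^1(A,C(S,N))$. Theorem A gives one direction, and evaluation at a point gives the other.

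(2) Passing to a syzygy, assume $n=1$, and take a presentation $(X,T)$. The module $R^{(T)}$ is a summand of $C(S,R)$, where $S$ is the one-point compactification of the discrete set $T$. If $\operatorname{Ext}^1_R(M,R)=0$, it follows that $\operatorname{Ext}^1_R(M,R^{(T)})=0$. Then the presentation splits and $M$ is projective, a contradiction.

(3) Let $A$ be a nonfree Whitehead group of least size $\lambda$. Then $\lambda>\mathfrak c$ by Theorem A. Subgroups of Whitehead groups are Whitehead, so $\lambda$ is regular by singular compactness. Thus $A$ is the union of a continuous chain of smaller free groups $A_\alpha$ such that
$$E=\{\alpha:A_{\alpha+1}/A_\alpha\text{ is not Whitehead}\}$$
is stationary. Since $V[c]$ is an extension of $L$ by a poset of size less than $\lambda$, the set $E$ contains a stationary set from $L$. Such a poset preserves diamond on that set, so $\diamondsuit(E)$ holds. Shelah's diamond theorem [EM, §XII.1] says that under these conditions $A$ is not Whitehead, a contradiction. ∎

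## 5. Proof of Theorem B

If (b) holds, then $\operatorname{Ext}^1(A,C(S,\mathbb Z))=0$ for every metrizable profinite $S$, since $C(S,\mathbb Z)$ is countable. This is the lifting property from which (c) follows in [BLŠ, proof of Theorem 10.3]. Evaluation at a point gives (c)⇒(d). By [EMS, Theorem 2], (a) holds if every strongly $\aleph_1$-free group of size $\aleph_1$ is Whitehead. This gives (d)⇒(a).

It remains to prove (a)⇒(b). Assume (a), put $N=\mathbb Z^{(\omega)}$, and fix an extension
$$0\to N\to E\to A\to0$$
with $A$ a Shelah group of size $\aleph_1$. In this section $\delta$ and $\delta'$ denote nonzero countable limit ordinals.

We will construct a splitting by recursion on $\omega_1$. Its values just above $\delta$ will be announced in advance, by rules depending on finitely many earlier values. The points of a ladder to $\delta$ will keep these announcements consistent. Uniformization will let one point do this for all the relevant ladders through it.

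### 5.1. Finite approximations

Choose a maximal independent family $(x_\gamma)_{\gamma<\omega_1}$ in $A$. For $u\subseteq\omega_1$, let $A_u$ be the pure closure of $\langle x_\gamma:\gamma\in u\rangle$. Then $A_u\cap A_v=A_{u\cap v}$. We can arrange that
$$A_{\gamma\cup y}/A_\gamma\text{ is finitely generated whenever }\gamma<\delta\text{ and }y\subseteq[\delta,\delta+\omega)\text{ is finite.}\tag{5.1}$$

To see this, apply the definition of a Shelah group to each $H=A_{\beta\cup z}$, with $\beta<\omega_1$ and $z$ finite. There is a club $C$ of $\delta$ such that $H'\subseteq A_\delta$ whenever $\beta<\delta$ and $z\subseteq\delta$. For such $\delta,\beta,z$ and finite $y\subseteq[\delta,\omega_1)$, we have $A_{\beta\cup z\cup y}\cap H'=H$. So $A_{\beta\cup z\cup y}/H$ is free of finite rank. Re-enumerating each interval between consecutive members of $C\cup\{0\}$ in order type $\omega$ gives (5.1).

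Choose lifts $\tilde x_\gamma\in E$. For finite $u$, call $p:u\to N$ *consistent* if $x_\gamma\mapsto\tilde x_\gamma+p(\gamma)$ extends to a splitting over $A_u$. This splitting is unique, since $E$ is torsion-free. Call an arbitrary partial function consistent if all its finite restrictions are. It suffices to find a consistent $f:\omega_1\to N$.

For finite $u\subseteq u'$, the group $A_{u'}$ is free of finite rank and $A_u$ is a summand of it. Hence:

**(P1)** The empty function is consistent, and every finite consistent function extends consistently to any further point.

Identify $N^u$ with $N^{|u|}$ by the increasing enumeration of $u$. The set $K_u$ of consistent functions on $u$ is a coset of $\mathbf aN^{|u|}$ for an integer matrix $\mathbf a$. So only countably many sets $K_u$ occur under this identification. Enumerate $N$, and fix a real coding these sets. Call a subset of $N^u$, or a map $N^u\to N^v$, *definable* if under these identifications it is arithmetical in that real.

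**(P2)** Each $K_u$ is definable. Up to the identifications, there are only countably many definable sets and maps.

Let $\gamma<\delta$ and let $y\subseteq[\delta,\delta+\omega)$ be finite. A finite $u\subseteq\gamma$ *supports $y$ over $\gamma$* if, for every consistent $p$ with $u\subseteq\operatorname{dom}p\subseteq\gamma$ and every $v\in N^y$,
$$(p|u)\cup v\text{ is consistent}\quad\Longrightarrow\quad p\cup v\text{ is consistent}.$$
This property persists if we enlarge $u$ or decrease $\gamma$, keeping $u\subseteq\gamma$.

**(P3)** Supports always exist.

Indeed, by (5.1) choose a finite $u\subseteq\gamma$ with $A_{\gamma\cup y}=A_\gamma+A_{u\cup y}$. For finite $w$ with $u\subseteq w\subseteq\gamma$, we get $A_{w\cup y}=A_w+A_{u\cup y}$ and $A_w\cap A_{u\cup y}=A_u$. So splittings over $A_w$ and $A_{u\cup y}$ that agree on $A_u$ amalgamate.

Call $\gamma<\delta$ *critical* for $y$ if no finite subset of $\gamma$ supports $y$ over $\gamma+1$. Critical points cannot accumulate at a limit $\beta<\delta$, since a support over $\beta$ is bounded in $\beta$. By diagonalization, choose a ladder $\eta_\delta$ whose range contains all but finitely many critical points of each $[\delta,\delta+j)$, for $j<\omega$.

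### 5.2. Uniformizing colours that depend on a threshold

Uniformization applies equally when the colour at $\gamma$ lies in a countable set depending on $\gamma$. The next lemma lets the colours also depend on the point from which we require agreement. The use of minimal thresholds comes from [EMS, §1].

**Lemma 5.1.** *Suppose we are given $b_\delta<\omega$ and colours $d_\delta(l,k)$ for $b_\delta\le l\le k<\omega$, each lying in a countable set depending only on $\eta_\delta(k)$. There are $l_\delta\ge b_\delta$ such that*
$$d_\delta(l_\delta,k)=d_{\delta'}(l_{\delta'},k')$$
*whenever $\eta_\delta(k)=\eta_{\delta'}(k')$, $k\ge l_\delta$ and $k'\ge l_{\delta'}$.*

*Proof.* Let $g$ uniformize the colouring
$$\Gamma_\delta(k)=\big(b_\delta,\ \eta_\delta|(k+1),\ (d_\delta(l,j))_{b_\delta\le l\le j\le k}\big).$$
Let $l_\delta\ge b_\delta$ be least such that $g(\eta_\delta(k))=\Gamma_\delta(k)$ for all $k\ge l_\delta$.

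In the stated situation, $\Gamma_\delta(k)=\Gamma_{\delta'}(k')$. So $k=k'$ and $b_\delta=b_{\delta'}$, and the two ladders and their $\Gamma$-colourings agree through index $k$. Both $l_\delta$ and $l_{\delta'}$ are then the least $l\ge b_\delta$ such that $g$ is correct at all indices in $[l,k]$. They are therefore equal, and the conclusion follows. ∎

### 5.3. Rules and demands

Let $t_0:\omega_1\to\omega$ uniformize $d(\delta,k)=k$. For $\beta$ zero or a limit, put
$$t(\beta+j)=j+\max_{i\le j}t_0(\beta+i).$$
Then $t$ tends to infinity along every ladder and is strictly increasing on each $[\delta,\delta+\omega)$. Put
$$y_{\delta,n}=\{\alpha\in[\delta,\delta+\omega):t(\alpha)\le n\}.$$
These finite initial segments exhaust $[\delta,\delta+\omega)$, growing by at most one point at a time.

By recursion on $n<\omega$ we construct the following objects.

- For each $\gamma$ with $t(\gamma)=n$, a *demand*: a finite set $u_\gamma$ with $\gamma\in u_\gamma\subseteq\gamma+1$, and a definable $D_\gamma\subseteq N^{u_\gamma}$. A function *meets* the demand if its restriction to $u_\gamma$ belongs to $D_\gamma$.
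- For each $\delta$, a threshold $\theta_{\delta,n}<\delta$, a finite $w_{\delta,n}\subseteq\theta_{\delta,n}$, and a definable *rule* $G_{\delta,n}:N^{w_{\delta,n}}\to N^{y_{\delta,n}}$.

We write $G_{\delta,n}(p)$ for $G_{\delta,n}(p|w_{\delta,n})$. For $n=-1$, the threshold is $0$, and the sets and the values of the rule are empty. Say that $(\delta,n)$ is *active at $\gamma$* if $\gamma\in\operatorname{ran}\eta_\delta$ and $\gamma\ge\theta_{\delta,n}$. We require:

**(R1)** Both $\theta_{\delta,n}$ and $w_{\delta,n}$ are nondecreasing in $n$, and $w_{\delta,n}$ supports $y_{\delta,n}$ over $\theta_{\delta,n}$.

**(R2)** The pair $(\delta,n)$ is active at every $\gamma\ge\theta_{\delta,n}$ that is critical for $y_{\delta,n}$. If it is active at $\gamma$, then $t(\gamma)>n$.

**(R3)** For $p\in N^{w_{\delta,n}}$, the function $G_{\delta,n}(p)$ extends $G_{\delta,n-1}(p)$. If $p\cup G_{\delta,n-1}(p)$ is consistent, then $p\cup G_{\delta,n}(p)$ is consistent and meets the demand at the point of $y_{\delta,n}\setminus y_{\delta,n-1}$, if there is one.

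**(R4)** Suppose $(\delta,n)$ and $(\delta',n)$ are active at $\gamma$, and $f:\gamma+1\to N$ is consistent. Then $f\cup G_{\delta,n}(f)$ is consistent if and only if $f\cup G_{\delta',n}(f)$ is.

*Demands in round $n$.* Let $t(\gamma)=n$. If no pair from an earlier round is active at $\gamma$, put $u_\gamma=\{\gamma\}$ and $D_\gamma=N^{u_\gamma}$.

Otherwise choose an active pair $(\delta,m)$ with $m<n$ maximal, and call it the *parent* of $\gamma$. By (R2), no pair from round $n$ or later will be active at $\gamma$. Choose $u_\gamma\supseteq w_{\delta,m}$ so that $u_\gamma$ supports $y_{\delta,m}$ over $\gamma+1$, and $u_\gamma\cap\gamma$ supports it over $\gamma$. Let $D_\gamma$ consist of those $q\in N^{u_\gamma}$ for which
$$(q|\gamma)\cup G_{\delta,m}(q)\text{ is consistent}\quad\Longrightarrow\quad q\cup G_{\delta,m}(q)\text{ is consistent}.$$

In either case the demand can always be met:

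**(D)** Every finite consistent $p$ with $u_\gamma\cap\gamma\subseteq\operatorname{dom}p\subseteq\gamma$ has a consistent extension to the point $\gamma$ that meets the demand.

Indeed, if $\gamma$ has parent $(\delta,m)$ and $(p|u_\gamma)\cup G_{\delta,m}(p)$ is consistent, then $p\cup G_{\delta,m}(p)$ is consistent by the support property. Extend this function to $\gamma$ by (P1). In all other cases, any consistent extension of $p$ works.

*Rules in round $n$.* Fix $\delta$. Let $\alpha$ be the point of $y_{\delta,n}\setminus y_{\delta,n-1}$, if it exists. In that case $t(\alpha)=n$ and $y_{\delta,n-1}=[\delta,\alpha)$. If it does not exist, omit the references to $\alpha$ below.

Choose $b_\delta$ so large that every candidate threshold $\eta_\delta(l)$ with $l\ge b_\delta$ satisfies (R2), is at least $\theta_{\delta,n-1}$, and lies above $u_\alpha\cap\delta$. For each such $l$, choose a support $w^l$ of $y_{\delta,n}$ over $\eta_\delta(l)$ containing $w_{\delta,n-1}\cup(u_\alpha\cap\delta)$.

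For $p\in N^{w^l}$, let $G^l(p)$ extend $G_{\delta,n-1}(p)$ by the first value at $\alpha$ for which $p\cup G^l(p)$ is consistent and meets the demand at $\alpha$. Use $0$ if there is no such value. This rule is definable, and it satisfies (R3) by (D).

For each $k$, choose a support $u^k$ of $y_{\delta,n}$ over $\eta_\delta(k)+1$. Put
$$d_\delta(l,k)=\big(w^l,\ G^l,\ u^k,\ K_{u^k\cup y_{\delta,n}}\big),$$
where the second and fourth entries are read through increasing enumerations. By (P2), there are only countably many possible colours at each ordinal. Take $l_\delta$ from Lemma 5.1 and set
$$\theta_{\delta,n}=\eta_\delta(l_\delta),\qquad w_{\delta,n}=w^{l_\delta},\qquad G_{\delta,n}=G^{l_\delta}.$$

Requirements (R1)–(R3) hold by construction. For (R4), write $\gamma=\eta_\delta(k)$. By the support property, $f\cup G_{\delta,n}(f)$ is consistent exactly when $(f|u^k)\cup G_{\delta,n}(f)\in K_{u^k\cup y_{\delta,n}}$. This depends only on $f$ and the colour $d_\delta(l_\delta,k)$. By Lemma 5.1, two pairs from round $n$ that are active at $\gamma$ have the same colour there. This completes the construction.

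### 5.4. The splitting

**Claim.** *Suppose $f:\beta\to N$ is consistent and meets the demands at all $\gamma<\beta$. If $\theta_{\delta,n}\le\beta\le\delta$, then $f\cup G_{\delta,n}(f)$ is consistent.*

*Proof.* We induct on $\beta$ for all pairs simultaneously, and for fixed $\beta$ we induct on $n$.

Suppose $\beta=\theta_{\delta,n}$. Then $f\cup G_{\delta,n-1}(f)$ is consistent, trivially if $n=0$ and by induction otherwise. Apply (R3) and the support property in (R1).

If $\beta>\theta_{\delta,n}$ is a limit, the conclusion follows from the induction hypothesis, since consistency is determined by finite restrictions.

Finally, suppose $\beta=\gamma+1$ with $\gamma\ge\theta_{\delta,n}$. By induction, $(f|\gamma)\cup G_{\delta,n}(f)$ is consistent. If $\gamma$ is not critical for $y_{\delta,n}$, the conclusion follows from the definition of criticality.

If $\gamma$ is critical, then $(\delta,n)$ is active at $\gamma$. So $\gamma$ has a parent $(\delta',m)$ with $m\ge n$. By induction, $(f|\gamma)\cup G_{\delta',m}(f)$ is consistent. Since $f$ meets the demand at $\gamma$, and $u_\gamma$ is a support over $\gamma+1$, the function $f\cup G_{\delta',m}(f)$ is consistent. Hence so is its restriction $f\cup G_{\delta',n}(f)$. By (R1), the pair $(\delta',n)$ is active at $\gamma$. Now (R4) gives the conclusion. ∎

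Using (D), choose a consistent $f|\omega$ meeting all demands below $\omega$. Given a consistent $f|\delta$ meeting all demands below $\delta$, put
$$f|[\delta,\delta+\omega)=\bigcup_nG_{\delta,n}(f).$$
The Claim, with $\beta=\delta$, shows that $f|(\delta+\omega)$ is consistent. By (R3) it meets the new demands. At limits of limit ordinals take unions. We obtain a consistent $f:\omega_1\to N$, so the extension splits. ∎

## 6. Proof of Theorem C

### 6.1. The conjecture

Let $\mathbb Z^{\mathbb B}$ be the group of $\mathbb B$-names for integers, modulo forced equality. A name $\dot n$ is determined by the Boolean values of the statements $\dot n=k$. So $|\mathbb Z^{\mathbb B}|\le|\mathbb B|^{\aleph_0}$.

Fix a free resolution $0\to K\to F\to A\to0$. A name for a homomorphism $K\to\mathbb Z$ gives a ground-model homomorphism $K\to\mathbb Z^{\mathbb B}$. An extension of the latter to $F$ gives a name for an extension of the former. Therefore
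$$\operatorname{Ext}^1(A,\mathbb Z^{\mathbb B})=0\quad\Longrightarrow\quad\Vdash_{\mathbb B}\text{“$A$ is Whitehead”}.\tag{6.1}$$

Put $S=S(\mathbb B)$. By [BLŠ, Lemma 11.1], the hypothesis of C(1) says that $\operatorname{Ext}^1(A,C(S,\mathbb Z))=0$. The functor $\operatorname{Ext}^1(A,-)$ preserves surjections. So it suffices to show that $\mathbb Z^{\mathbb B}$ is a quotient of $C(S,\mathbb Z)$.

If $\mathbb B$ is finite, the two groups are isomorphic. If $\mathbb B$ is infinite, then $|\mathbb B|^{\aleph_0}=|\mathbb B|$ by Pierce's theorem on complete Boolean algebras [Pi]. By Nöbeling's theorem, $C(S,\mathbb Z)$ is free of rank $|\mathbb B|$ (see [BLŠ, §11]). It therefore maps onto $\mathbb Z^{\mathbb B}$. This proves C(1). ∎

### 6.2. Optimality of the continuum

Let $\eta$ be a ladder system on a stationary subset $S$ of an uncountable regular cardinal $\lambda$. The standard group $A_\eta$ has generators $x_\alpha$ and $z_{\delta,n}$, for $\alpha<\lambda$, $\delta\in S$ and $n<\omega$, with relations
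$$2z_{\delta,n+1}=z_{\delta,n}+x_{\eta_\delta(n)}.$$
For $\delta\in S$, the element $z_{\delta,0}$ is nonzero and infinitely $2$-divisible modulo the generators with ordinal index below $\delta$. So $A_\eta$ is not free, and it remains nonfree after ccc forcing.

If $\eta$ has $|N|$-uniformization, then $\operatorname{Ext}^1(A_\eta,N)=0$. Indeed, we must solve the equations
$$2\psi(z_{\delta,n+1})-\psi(z_{\delta,n})-\psi(x_{\eta_\delta(n)})=d(\delta,n)$$
in $N$. Define $\psi(x_\alpha)$ by uniformizing $-d$. For each $\delta$, put $\psi(z_{\delta,n})=0$ for large $n$ and solve downwards.

Under CH, the Cohen algebra $\mathbb B$ has $|\mathbb Z^{\mathbb B}|=\aleph_1$. By (6.1), the following lemma therefore proves C(2). It adapts Shelah's method of forcing uniformization without adding reals [Sh77].

**Lemma 6.1.** *It is consistent with CH that a ladder system on a stationary subset of $\omega_2$ has $\aleph_1$-uniformization.*

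*Proof.* Start in $L$. Fix a nonreflecting stationary set $S\subseteq\omega_2$ of ordinals of cofinality $\omega$, and a ladder system $\eta$ on $S$.

For $d:S\times\omega\to\omega_1$, let $\mathbb Q_d$ consist of the countable partial functions $q:\omega_2\to\omega_1$ such that, for each $\delta\in S$, either

- $\operatorname{dom}q$ meets the ladder $\eta_\delta$ in a finite set, or
- $q(\eta_\delta(n))=d(\delta,n)$ for all but finitely many $n$.

Order these by extension. If the union of two conditions is a function, it is a condition. Distinct ladders have finite intersection, so any point, and a tail of any ladder, can be added to a domain. Thus the generic function is total and uniformizes $d$.

Consider a countable support iteration $(\mathbb P_\nu,\dot{\mathbb Q}_{\dot d_\nu})_{\nu<\omega_3}$, with generic functions $\dot f_\nu$. Call a condition *explicit* if all its entries are check names.

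Given $\xi\le\omega_3$ and $p\in\mathbb P_\xi$, choose a countable $\mathcal N\prec H_\theta$ containing these data and any prescribed parameter, with $\sup(\mathcal N\cap\omega_2)\notin S$. Such a model exists: along a continuous $\in$-chain of length $\omega_1$ the suprema form a club in their limit, and $S$ does not reflect there.

If $\eta_\delta$ meets $\mathcal N$ infinitely often, then $\delta\in\mathcal N$. Otherwise $\delta=\sup(\mathcal N\cap\beta)$ for some $\beta\in\mathcal N$ of uncountable cofinality with $\delta<\beta\le\omega_2$. The case $\beta=\omega_2$ was excluded. If $\beta<\omega_2$, then $\mathcal N$ contains a club in $\beta$ disjoint from $S$. This club contains $\delta$, a contradiction.

Choose a filter $g\subseteq\mathbb P_\xi\cap\mathcal N$ containing $p$ and meeting all dense sets in $\mathcal N$. For $\nu\in\mathcal N\cap\xi$, let $q_\nu:\mathcal N\cap\omega_2\to\omega_1$ record the values of $\dot f_\nu$ decided by $g$. Let $q$ have entries $\check q_\nu$ at these coordinates and be trivial elsewhere.

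We check by induction that $q|\nu$ is a condition below $r|\nu$ for every $r\in g$. Only the step at a coordinate $\nu\in\mathcal N$ needs an argument.

- For $\delta\in S\cap\mathcal N$, the filter $g$ decides a point from which $\dot f_\nu$ agrees with $\dot d_\nu$ along $\eta_\delta$. It also decides every $\dot d_\nu(\delta,n)$, and $q|\nu$ forces these same colours. All other ladders meet $\operatorname{dom}q_\nu$ finitely. So $q|\nu$ forces that $q_\nu$ is a condition.
- For $r\in g$, the filter decides each term of a $\mathbb P_\nu$-name in $\mathcal N$ enumerating $r(\nu)$. The decided pairs belong to $q_\nu$. So $q|\nu$ forces $r(\nu)\subseteq q_\nu$.

Thus explicit conditions are dense. Putting a name for an $\omega$-sequence of ordinals into $\mathcal N$ shows that no such sequence is added.

Explicit conditions can be regarded as countable partial functions $\omega_3\times\omega_2\to\omega_1$. Two that agree on their common domain are compatible, by taking coordinatewise unions. CH and the $\Delta$-system lemma give the $\aleph_2$-chain condition. Hence cardinals, CH and the stationarity of $S$ are preserved.

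Every colouring appears at a bounded stage, and by GCH there are only $\aleph_3$ nice names for colourings. Standard bookkeeping therefore uniformizes them all. ∎

**Remark.** A random real cannot replace the Cohen real in Theorem A. Suppose $\eta$ is a ladder system on the countable limit ordinals with $\aleph_0$-uniformization, as holds under $\mathrm{MA}_{\aleph_1}$. A random name for $d(\delta,n)$ is a measurable function $2^\omega\to\omega$. It agrees with a continuous function outside a set of measure at most $2^{-n}$. There are only countably many such continuous functions, so we can uniformize these approximations in $V$. By Borel–Cantelli, evaluating them at the random real uniformizes $d$. Thus $A_\eta$ remains a nonfree Whitehead group of size $\aleph_1$.
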